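\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tree}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[A short proof of uniform estimates]{A short proof of the uniform
estimates for multi-linear operators with modulation symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Muscalu, Tao and
Thiele on $n$-linear multipliers singular along a line, with bounds uniform in
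the line, for all $n\ge3$ and all exponents between $2$ and $\infty$. Phase
plane projections are replaced by one summation by parts, and the tree
selection involves only the sizes of single tiles.
\end{abstract}

\maketitle

\section{Introduction}\label{intro-sec}

Let $n\ge 3$ and $\Gamma:=\{\xi\in\R^n:\xi_1+\dots+\xi_n=0\}$. A bounded
function $m$ on $\Gamma$ determines a translation invariant form
\[
\Lambda_m(f_1,\dots,f_n):=\int \delta(\xi_1+\dots+\xi_n)\,m(\xi)\,
\hat f_1(\xi_1)\cdots\hat f_n(\xi_n)\,d\xi
\]
on Schwartz functions of one variable. We consider multipliers which are
singular along a line $\Gamma'=\R v$, where $v\in\Gamma$ has no vanishing
coordinate. For fixed $v$, the $L^p$ theory is due to Lacey and Thiele
\cite{lt} in the case of the bilinear Hilbert transform, and to Muscalu, Tao
and Thiele \cite{mtt-1} in general. The constants in these papers deteriorate
as the ratios $|v_i|/|v_l|$ become large. In terms of the distance
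\[
d_v(\xi,\Gamma'):=\inf_{\xi'\in\Gamma'}\ \max_{1\le i\le n}
\frac{|\xi_i-\xi_i'|}{|v_i|},
\]
one has the following uniform result, which is Theorem 1.2 of \cite{mtt}.

\begin{theorem}[Muscalu, Tao, Thiele]\label{main}
Let $2<p_1,\dots,p_n<\infty$ with $\sum_i1/p_i=1$. Suppose that on
$\Gamma\setminus\Gamma'$
\begin{equation}\label{symbol}
|\partial^\alpha m(\xi)|\le C_0\prod_{i=1}^n
\big(|v_i|\,d_v(\xi,\Gamma')\big)^{-\alpha_i}
\qquad\text{for } |\alpha|\le n(n+5).
\end{equation}
Then
\[
|\Lambda_m(f_1,\dots,f_n)|\le C\prod_{i=1}^n\|f_i\|_{p_i},
\]
where $C$ depends only on $n$, $C_0$ and the $p_i$, and not on $v$.
\end{theorem}

The purpose of this paper is to give a simpler proof.

Uniform bounds for the bilinear Hilbert transform began with Thiele
\cite{thiele}. They were obtained in the above range by Grafakos and Li
\cite{gl}, and in larger ranges by Li \cite{li} and by Uraltsev and Warchalski
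\cite{uw}. At the single point $p_1=p_2=p_3=3$ they also follow (see
\cite{ktz}) from the estimate for the triangular Hilbert transform in the
recent preprint \cite{oai}. The proof of Theorem \ref{main} in \cite{mtt} has
three large components: a uniform paraproduct theorem, proved separately in
\cite{mtt-2}; the construction of phase plane projections; and a tree
selection for square function sizes on a specially built frequency grid. The
work closest to ours is that of Fraccaroli, Saari and Thiele, who simplified
the projections in \cite{fst-1} and reorganized the proof for $n=3$ in
\cite{fst-2}, in both cases in all dimensions. Their argument retains the
three components.

Our proof needs neither projections nor square function sizes. A phase plane
projection is a single function that imitates $f_i$ at all scales of a tree,
and it takes delicate correction terms to achieve this. We use a different
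function $g_j$ at each scale $j$ instead. This is harmless, because the
paraproduct estimate holds for sequences of bounded variation. By a
\emph{sequence} we mean a family $g=(g_j)_{j\ge0}$ of Schwartz functions
vanishing for large $j$, and we put
\[
Vg:=\sum_{j\ge 0}|g_j-g_{j+1}|.
\]
We write $\varphi(D)$ for the Fourier multiplier with symbol $\varphi$.

\begin{proposition}\label{para}
Let $1<r_1,\dots,r_n<\infty$ with $\sum_i1/r_i=1$, and let $A\ge1$. Let
$\varphi_1,\dots,\varphi_n$ be smooth functions supported in $[-A,A]$ with
$\|\varphi_i\|_{C^2}\le A$, one of which vanishes on $(-1/A,1/A)$. Then for
all $a_1,\dots,a_n>0$ and all sequences $g_i=(g_{j,i})_{j\ge0}$,
\[
\sum_{j\ge0}\Big|\int\prod_{i=1}^n
\varphi_i\Big(\frac{D}{2^ja_i}\Big)g_{j,i}\,dx\Big|
\le C\prod_{i=1}^n\|Vg_i\|_{r_i},
\]
where $C$ depends only on $n$, $A$ and the $r_i$.
\end{proposition}

For functions independent of $j$, this is a special case of the result of
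\cite{mtt-2}. The more general statement has an easier proof, since it
reproduces itself in an induction on the number of factors
(Section \ref{para-sec}). The sequences needed for a tree are given by the
one-line formula \eqref{g-def}, and their variation comes only from the
boundary of the tree.

The second simplification is to keep the frequency variable continuous. The
part of a tree which comes close to a previously chosen tree is then so thin
that H\"older's inequality suffices there (Section \ref{deduce-sec}). As a
result we only have to select single tiles, which is done by a Vitali covering
argument. Strong type bounds come out directly, without multi-linear
interpolation.

These two points are the contribution of this paper. Much of the framework is
borrowed. Localization at the coarsest spatial scale, the use of Bernstein's
inequality for the index with the smallest $|v_i|$, and the packing property
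of the boundary of a tree come from \cite{mtt}. Tents in continuous frequency
and the summation over their levels follow Do and Thiele \cite{dt}. The
division of a tree into a core and a remainder comes from \cite{fst-2}, where
the remainder is controlled by square sums. It was observed in \cite{fst-1}
that single tile sizes control the projection onto a tree, as is familiar in
Walsh models \cite{ot}. Telescoping after reducing to a standard low-pass
filter goes back to \cite{thiele}, \cite{mtt-2}, and Lemma \ref{bessel} is a
form of the usual weak Bessel inequality for disjoint tiles \cite{lt},
\cite{dt}.

We quote only textbook results \cite{grafakos}. These are the Marcinkiewicz
interpolation theorem and, for $1<p<\infty$, the boundedness of the
Hardy--Littlewood maximal operator $M$ on $L^p$ and on $L^p(\ell^2)$
(Fefferman--Stein), and the Littlewood--Paley inequality
\begin{equation}\label{lp}
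\Big\|\sum_j\varphi\Big(\frac{D}{2^ja}\Big)h_j\Big\|_p
\le C_p\|\varphi\|_{C^2}\Big\|\Big(\sum_j|h_j|^2\Big)^{1/2}\Big\|_p
\end{equation}
for $a>0$ and $\varphi$ supported in $\{1/2\le|\xi|\le2\}$.

\section{Decomposition in the frequency space}\label{freq-sec}

Implicit constants in $\lesssim$ may depend on $n$, $C_0$ and the exponents,
but never on $v$ or the functions. We write $e(t):=\exp(2\pi\sqrt{-1}\,t)$,
and call the support of $\hat f$ the \emph{spectrum} of $f$. We fix a smooth
even function $\sigma$ which equals $1$ on $[-1,1]$ and is supported in
$[-2,2]$.

Condition \eqref{symbol} is unchanged if $v$ is multiplied by a constant.
After relabeling, we may therefore assume
\[
|v_i|\ge|v_n|=1\qquad(1\le i\le n).
\]

A \emph{bump} is a smooth function $\varphi$ supported in $[-1,1]$ with
$\|\varphi\|_{C^{n+4}}\le1$. For $j\in\Z$ and $\eta\in\R$ let
\[
P^i_{j,\eta}[\varphi]:=\varphi\big(2^{-j}(D/v_i-\eta)\big).
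\]
If $\varphi$ is a bump, the kernel of this operator is
$O(K^{n+4}_{2^j|v_i|})$, where
\[
K^N_a(x):=a(1+a|x|)^{-N}.
\]
We shall deduce Theorem \ref{main} from the following model estimate.

\begin{proposition}\label{model}
Let $c_0>0$, and let $\varphi_1,\dots,\varphi_n$ be bumps such that
\begin{equation}\label{separated}
\max_i\dist(t,\supp\varphi_i)\ge c_0\qquad\text{for all }t\in\R.
\end{equation}
Write $\pi_{j,\eta}f_i:=P^i_{j,\eta}[\varphi_i]f_i$. Then, with a constant
that may also depend on $c_0$,
\begin{equation}\label{model-est}
\sum_{j\in\Z}\int_\R\Big|\int_\R\prod_{i=1}^n\pi_{j,\eta}f_i\,dx\Big|\,
2^{-j}d\eta\lesssim\prod_{i=1}^n\|f_i\|_{p_i}.
\end{equation}
\end{proposition}

\begin{proof}[Reduction of Theorem \ref{main} to Proposition \ref{model}]
In the variables $\theta_i:=\xi_i/v_i$, the space $\Gamma$ becomes a
hyperplane $H$, the line $\Gamma'$ becomes the diagonal $\Delta=\R\one$, where
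$\one=(1,\dots,1)$, and $m$ becomes a function $\mu$ on $H$. All we use of
\eqref{symbol} is that the derivatives of $\mu$ along $H$ satisfy
\begin{equation}\label{mu}
|\nabla_H^k\mu(\theta)|\lesssim\dist(\theta,\Delta)^{-k}
\qquad(0\le k\le n(n+5)).
\end{equation}
This follows from the chain rule if the derivatives in \eqref{symbol} are
those of an extension of $m$. It also follows if they are taken after
eliminating a variable $\xi_l$, because a unit vector in $H$ is a combination
of the vectors $e_i-(v_i/v_l)e_l$, $i\neq l$, with coefficients of modulus at
most $1$.

Choose $\gamma\in C_c^\infty(-1/4,1/4)$ with integral $1$. Choose
$\kappa\in C_c^\infty(\{z\in\R^{n-1}:0<|z|<1/4\})$ with
$\sum_j\kappa(2^{-j}z)=1$ for $z\ne0$. The function
$\psi(\theta):=\gamma(\theta_1)\kappa(\theta_2-\theta_1,\dots,
\theta_n-\theta_1)$ satisfies
\[
\sum_j\int\psi\big(2^{-j}(\theta-\eta\one)\big)\,2^{-j}d\eta=1
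\qquad(\theta\notin\Delta).
\]
By a partition of unity, $\psi$ is a finite sum of functions
$\psi_Q\in C_c^\infty(Q)$, where each $Q=Q_1\times\dots\times Q_n$ is an open
cube with closure in $(-1,1)^n\setminus\Delta$. Fix $Q$, and choose
$\phi_i\in C_c^\infty(Q_i)$ with $\prod_i\phi_i(\theta_i)=1$ on $\supp\psi_Q$.
These choices depend only on $n$, and the $\phi_i$ obey \eqref{separated} with
some $c_0=c_0(n)$.

By \eqref{mu}, the functions
$\theta\mapsto\mu(\eta\one+2^j\theta)\psi_Q(\theta)$ are bounded in
$C^{n(n+5)}(H)$, uniformly in $j$ and $\eta$. Fourier inversion on $H$
therefore gives, for $\theta\in H$,
\[
\mu(\theta)\psi_Q\big(2^{-j}(\theta-\eta\one)\big)
=\int_Hc_{j,\eta}(y)\prod_{i=1}^n\phi_i^y\big(2^{-j}(\theta_i-\eta)\big)\,dy,
\]
where $\phi_i^y(u):=e(y_iu)\phi_i(u)$ and
$|c_{j,\eta}(y)|\lesssim(1+|y|)^{-n(n+5)}$. Each $\phi_i^y$ is
$O((1+|y|)^{n+4})$ times a bump. Insert this expansion into $\Lambda_m$ and
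apply \eqref{model-est} for each $Q$ and $y$. Since
$\int_H(1+|y|)^{-n}dy\lesssim1$, the theorem follows.
\end{proof}

From now on the bumps $\varphi_i$ and the Schwartz functions $f_i$ in
Proposition \ref{model} are fixed.

\section{Tiles, tents and trees}\label{tile-sec}

Dyadic intervals are half-open. For a dyadic interval $I$ we write
$|I|=2^{-j_I}$ and
\[
w_I(x):=\big(1+\dist(x,I)/|I|\big)^{-1}.
\]
We denote by $RI$ the interval with the same center and $R$ times the length.

\begin{definition}
A \emph{tile} is a pair $(I,\eta)$, with $I$ a dyadic interval and
$\eta\in\R$. The \emph{tent} $T$ with top tile $(I_T,\zeta_T)$ is the set of
tiles $(I,\eta)$ with
\[
I\subseteq I_T,\qquad|\eta-\zeta_T|\le4/|I|.
\]
A \emph{tree} in a dyadic interval $I_0$ is a collection $\tree$ of dyadic
subintervals of $I_0$ such that, if $I\in\tree$, then every dyadic interval
between $I$ and $I_0$ is in $\tree$.
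\end{definition}

Given a tree, let $\tree_j$ be the set of its intervals of length $2^{-j}$,
and let $E_j$ be their union. For $j\ge j_{I_0}$ we have
$E_{j+1}\subseteq E_j$, and we define the \emph{boundary} of the tree by
\[
\B_j:=\{I\in\tree_j:3I\not\subseteq E_{j+1}\},\qquad
\B:=\bigcup_j\B_j,\qquad
\beta_j:=\sum_{I\in\B_j}w_I^{n+1}.
\]

\begin{lemma}\label{boundary}
{\rm(a)} There are sets $G_I\subseteq3I$, $I\in\B$, with $|G_I|=|I|/4$ and
$\sum_I1_{G_I}\le12$. In particular, $\sum_{I\in\B}|I|\lesssim|I_0|$.

{\rm(b)} For $j\ge j_{I_0}$, $k\in\{j,j+1\}$ and $x,z\in\R$,
\[
|1_{E_j}(x)-1_{E_k}(z)|\le(1+2^j|x-z|)^{n+1}\beta_j(x).
\]
\end{lemma}

\begin{proof}
(a) If $I\in\B_j$, then $3I$ contains a dyadic interval of length $|I|/2$
disjoint from $E_{j+1}$. Let $G_I$ be its middle half. For $x\in G_I$ we have
\[
\dist(x,E_j)\le2^{-j},\qquad\dist(x,E_{j+1})\ge2^{-j-3}.
\]
Since $\dist(x,E_j)$ is nondecreasing in $j$, a given $x$ satisfies both
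inequalities for at most four values of $j$. For each $j$ it lies in at most
three of the intervals $3I$.

(b) Suppose the left side is not zero, and let $U$ be the closed interval with
endpoints $x$ and $z$. Then $U$ meets $E_j$. If $U$ met no interval of $\B_j$,
then every $I\in\tree_j$ meeting $U$ would satisfy $3I\subseteq E_{j+1}$, and
so both its neighbors would be in $\tree_j$. Moving along $U$ we would get
$U\subseteq E_{j+1}$, and the left side would vanish. Hence $U$ meets some
$I\in\B_j$, and $w_I(x)\ge(1+2^j|x-z|)^{-1}$.
\end{proof}

\section{The size of a tile}\label{size-sec}

Since $p_i>2$ and $\sum_{i<n}1/p_i<1$, we can fix exponents with
\[
2<q_i<p_i\quad(i<n),\qquad q_n=\infty,\qquad\sum_{i=1}^n\frac1{q_i}<1.
\]
We then fix $1<r_i<q_i$ with $\sum_{i=1}^n1/r_i=1$.

\begin{definition}
The \emph{$i$-size} of a tile $(I,\eta)$ is
\begin{equation}\label{size-def}
s_i(I,\eta):=\sup_{\varphi\text{ a bump}}|I|^{-1/q_i}
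\big\|w_I\,P^i_{j_I,\eta}[\varphi]f_i\big\|_{q_i}.
\end{equation}
\end{definition}

We record two elementary inequalities. First,
$\|w_I\|_t\lesssim|I|^{1/t}$ for $t>1$, so H\"older's inequality gives, for
any functions $F_i$,
\begin{equation}\label{holder}
\int w_I^{n+1}\prod_{i=1}^n|F_i|\lesssim
|I|\prod_{i=1}^n|I|^{-1/q_i}\|w_IF_i\|_{q_i}.
\end{equation}
In particular, we have the single tile estimate
\begin{equation}\label{single}
\int_I\prod_{i=1}^n|\pi_{j_I,\eta}f_i|\lesssim|I|\prod_{i=1}^ns_i(I,\eta).
\end{equation}
Second, $w_I(x)\le(1+|x-y|/|I|)\,w_I(y)$, and therefore
\begin{equation}\label{weight}
w_I\cdot(K^3_a*|F|)\le K^2_a*(w_I|F|)\qquad\text{if }a\ge1/|I|.
\end{equation}

\section{The tree estimate}\label{tree-sec}

\begin{proposition}\label{tree-prop}
Let $\tree$ be a tree in $I_0$ and let $\zeta\in\R$. Suppose that
$s_i(I,\eta)\le\lambda_i$ for all $i$, all $I\in\tree$, and all $\eta$ with
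$|\eta-\zeta|\le16/|I|$. Then for $|t|\le4$,
\[
\sum_j\Big|\int_{E_j}\prod_{i=1}^n\pi_{j,\zeta+2^jt}f_i\,dx\Big|
\lesssim|I_0|\prod_{i=1}^n\lambda_i.
\]
\end{proposition}

\begin{proof}
By monotone convergence we may discard all small intervals and assume that
$\tree$ is finite. By scaling we may assume $|I_0|=1$, so that $j\ge0$. Since
$\sum_iv_i=0$, we may replace $f_i(x)$ by $e(-v_i\zeta x)f_i(x)$ and assume
$\zeta=0$. Write $\pi_{j,i}:=P^i_{j,2^jt}[\varphi_i]$. Its symbol
$\varphi_i(2^{-j}\xi/v_i-t)$ is supported in $\{|\xi|\le5\cdot2^j|v_i|\}$.

Define
\[
F_{j,i}:=\sigma\Big(\frac{D}{8\cdot2^jv_i}\Big)f_i,\qquad
\chi_j:=\sigma(2^{1-j}D)1_{E_j}.
\]
Then $\pi_{j,i}f_i=\pi_{j,i}F_{j,i}$. By a partition of unity, $\sigma(u/8)$
is a sum of bounded multiples of bumps translated by the integers between
$-16$ and $16$. The hypothesis thus gives
\begin{equation}\label{F-size}
\|w_IF_{j,i}\|_{q_i}\lesssim\lambda_i|I|^{1/q_i}\qquad(I\in\tree_j).
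\end{equation}
The $\chi_j$ are uniformly bounded, and $\chi_j$ has spectrum in
$[-2^j,2^j]$. Integrating Lemma \ref{boundary}(b) in $z$ against the kernel
that defines $\chi_k$, we get
\begin{equation}\label{chi}
|1_{E_j}(x)-\chi_k(y)|\lesssim(1+2^j|x-y|)^{n+1}\beta_j(x)
\qquad(k=j,\,j+1).
\end{equation}

\medskip\noindent\emph{Step 1: moving the cutoff inside the multipliers.}
Let $F^*_{j,i}:=K^3_{2^j|v_i|}*|F_{j,i}|$. Both $\pi_{j,i}F_{j,i}$ and
$\pi_{j,i}(\chi_jF_{j,i})$ are $O(F^*_{j,i})$. By \eqref{chi}, the kernel
bound for $\pi_{j,i}$, and $|v_i|\ge1$,
\[
\big|1_{E_j}\pi_{j,i}F_{j,i}-\pi_{j,i}(\chi_jF_{j,i})\big|
\lesssim\beta_jF^*_{j,i}.
\]
By \eqref{weight}, the bound \eqref{F-size} also holds for $F^*_{j,i}$.
Changing one factor at a time, and then using \eqref{holder} and Lemma
\ref{boundary}(a), we obtain
\begin{align*}
\sum_j\int\Big|1_{E_j}\prod_i\pi_{j,i}f_i
-\prod_i\pi_{j,i}(\chi_jF_{j,i})\Big|
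&\lesssim\sum_{I\in\B}\int w_I^{n+1}\prod_iF^*_{j_I,i}\\
&\lesssim\sum_{I\in\B}|I|\prod_i\lambda_i\lesssim\prod_i\lambda_i.
\end{align*}
It remains to estimate $\sum_j|\int\prod_i\pi_{j,i}(\chi_jF_{j,i})|$.

\medskip\noindent\emph{Step 2: summation by parts.}
Define sequences $g_i$ by
\begin{equation}\label{g-def}
g_{j,i}:=\sum_{k\ge j}(\chi_k-\chi_{k+1})F_{k,i}
=\chi_jF_{j,i}+\sum_{k\ge j}\chi_{k+1}(F_{k+1,i}-F_{k,i}).
\end{equation}
The spectrum of $F_{k+1,i}-F_{k,i}$ lies in $\{|\xi|\ge8\cdot2^k|v_i|\}$.
After multiplication by $\chi_{k+1}$ it lies in
$\{|\xi|\ge6\cdot2^k|v_i|\}$. Hence $\pi_{j,i}$ annihilates the last sum, and
we have the exact identity
\[
\pi_{j,i}(\chi_jF_{j,i})=\pi_{j,i}\,g_{j,i}.
\]
By \eqref{separated}, one of the functions $u\mapsto\varphi_i(\pm u-t)$
vanishes on $(-c_0,c_0)$. Proposition \ref{para}, with $a_i=|v_i|$, therefore
bounds the remaining sum by $C\prod_i\|Vg_i\|_{r_i}$.

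\medskip\noindent\emph{Step 3: the variation.}
We show that $\|Vg_i\|_{r_i}\lesssim\lambda_i$, and drop the index $i$. By
\eqref{chi} with $y=x$,
\[
Vg=\sum_j|\chi_j-\chi_{j+1}|\,|F_j|\lesssim
\sum_{I\in\B}w_I^{n+1}|F_{j_I}|.
\]
Let $h\ge0$ with $\|h\|_{r'}=1$, and put $h^*:=(M(h^{q'}))^{1/q'}$. Since
$r'>q'$, we have $\|h^*\|_{r'}\lesssim1$. Also
$\|w_I^nh\|_{q'}\lesssim|I|^{1/q'}\inf_{3I}h^*$. By H\"older's inequality,
\eqref{F-size} and Lemma \ref{boundary}(a),
\[
\int h\,Vg\lesssim\lambda\sum_{I\in\B}|I|\inf_{3I}h^*
\lesssim\lambda\sum_{I\in\B}\int_{G_I}h^*
\lesssim\lambda\int_{3I_0}h^*\lesssim\lambda.\qedhere
\]
\end{proof}

\section{Proof of Proposition \ref{para}}\label{para-sec}

In this section a \emph{symbol} is a smooth compactly supported function. A
symbol is \emph{annular} if it vanishes near the origin. We abbreviate
\[
\varphi^a_j:=\varphi\Big(\frac D{2^ja}\Big),\qquad
\|h_j\|_{p,2}:=\Big\|\Big(\sum_{j\ge0}|h_j|^2\Big)^{1/2}\Big\|_p.
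\]
Constants may depend on bounds for the supports and the $C^2$ norms of the
symbols, and on the distance from the origin to the supports of the annular
ones. They never depend on the dilation parameters $a,a_i,b_i$. We have
$|\varphi^a_jh|\lesssim Mh$, so for any sequence $g$,
\begin{equation}\label{max}
\sup_j|\varphi_j^ag_j|\lesssim M(Vg).
\end{equation}

\begin{lemma}\label{square}
If $1<p<\infty$ and $\varphi$ is a symbol with $\varphi(0)=0$, then
$\|\varphi^a_jg_j\|_{p,2}\lesssim\|Vg\|_p$.
\end{lemma}

\begin{proof}
Write $\varphi(\xi)=\sum_{s\ge-C}2^{-s}\varphi^{(s)}(2^s\xi)$, where
\[
\varphi^{(s)}(u):=2^s\varphi(2^{-s}u)\big(\sigma(u)-\sigma(2u)\big).
\]
The $\varphi^{(s)}$ are uniformly bounded in $C^2$. As $a$ is arbitrary, we
may thus assume that $\varphi$ is supported in $\{1/2\le|\xi|\le2\}$.

Let $(h_j)$ be a finite family with $\|h_j\|_{p',2}=1$. Put
$\tilde\varphi(\xi):=\varphi(-\xi)$,
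$H_k:=\sum_{j\le k}\tilde\varphi^a_jh_j$ and $H:=\sum_j\tilde\varphi^a_jh_j$.
Comparing spectra, we see that
\[
H_k=\sigma^a_{k+1}\big(H-\tilde\varphi^a_{k+1}h_{k+1}
-\tilde\varphi^a_{k+2}h_{k+2}\big).
\]
Hence $\sup_k|H_k|\lesssim MH+M(\sup_j|h_j|)$, which has bounded $L^{p'}$ norm
by \eqref{lp}. Summing by parts,
\[
\Big|\sum_j\int(\varphi^a_jg_j)\,h_j\Big|
=\Big|\sum_k\int(g_k-g_{k+1})H_k\Big|
\le\int Vg\,\sup_k|H_k|\lesssim\|Vg\|_p.\qedhere
\]
\end{proof}

The same estimate holds for products.

\begin{lemma}\label{product}
Let $d\ge1$ and $1<r_1,\dots,r_d<\infty$, with $1/p:=\sum_{i\le d}1/r_i<1$.
Let $\varphi_1,\dots,\varphi_d$ be symbols and $\psi$ an annular symbol. Then
\[
\Big\|\psi^a_j\Big(\prod_{i=1}^d(\varphi_i)^{a_i}_jg_{j,i}\Big)\Big\|_{p,2}
\lesssim\prod_{i=1}^d\|Vg_i\|_{r_i}.
\]
\end{lemma}

\begin{proof}
We induct on $d$. For $d=1$, commute the two multipliers and use the
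Fefferman--Stein inequality and Lemma \ref{square}. Now let $d\ge2$, and
normalize $\|Vg_i\|_{r_i}=1$.

Choose $R\ge1$ with $\supp\psi\subseteq\{1/R\le|\xi|\le R\}$. Put $b_i:=4Ra$
if $a/(4R)<a_i<4Ra$, and $b_i:=a_i$ otherwise. Then $1\le b_i/a_i\le16R^2$, so
\[
(\varphi_i)^{a_i}_j-\varphi_i(0)\sigma^{b_i}_j=(\rho_i)^{a_i}_j
\]
for a symbol $\rho_i$ with $\rho_i(0)=0$ and with controlled support and
$C^2$ norm. Replace the operators $(\varphi_i)^{a_i}_j$ by
$\varphi_i(0)\sigma^{b_i}_j$, one at a time. Each error term is acceptable:
remove $\psi^a_j$ by the Fefferman--Stein inequality, and apply H\"older's
inequality, with Lemma \ref{square} for the factor containing $\rho_i$ and
\eqref{max} for the other factors. So it suffices to show
$\|\psi^a_jX_j\|_{p,2}\lesssim1$, where
\[
X_j:=\prod_{i=1}^du_{j,i},\qquad u_{j,i}:=\sigma^{b_i}_jg_{j,i}.
\]

\medskip\noindent\emph{Case 1: some $b_i\le a/(4R)$.}
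Say $i=1$, and let $Z_j:=\prod_{l>1}u_{j,l}$. The spectrum of $u_{j,1}$ lies
in $\{|\xi|\le2^ja/(2R)\}$. If $\tau$ is an annular symbol equal to $1$ on
$\{1/(2R)\le|\xi|\le2R\}$, it follows that
\[
\psi^a_jX_j=\psi^a_j\big(u_{j,1}\cdot\tau^a_jZ_j\big).
\]
Remove $\psi^a_j$ by the Fefferman--Stein inequality. Then use \eqref{max} for
$u_{j,1}$ and the induction hypothesis for $\tau^a_jZ_j$.

\medskip\noindent\emph{Case 2: all $b_i\ge4Ra$.}
We have $u_{k,i}-u_{k+1,i}=x_{k,i}+y_{k,i}$, where
\[
x_{k,i}:=\sigma^{b_i}_{k+1}(g_{k,i}-g_{k+1,i}),\qquad
y_{k,i}:=(\sigma^{b_i}_k-\sigma^{b_i}_{k+1})g_{k,i}.
\]
Telescoping gives
\[
X_j=\sum_{k\ge j}\sum_{i=1}^d(x_{k,i}+y_{k,i})Z_{k,i},\qquad
Z_{k,i}:=\prod_{l<i}u_{k+1,l}\prod_{l>i}u_{k,l}.
\]
Let $\tau$ now be an annular symbol equal to $1$ on $\{1/2\le|\xi|\le5\}$. The
spectrum of $y_{k,i}$ lies in $\{2^kb_i\le|\xi|\le4\cdot2^kb_i\}$. Hence that
of $y_{k,i}(Z_{k,i}-\tau^{b_i}_kZ_{k,i})$ lies in $\{|\xi|\ge2^kb_i/2\}$, and
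this function is annihilated by $\psi^a_j$ when $k\ge j$. Therefore
$\psi^a_jX_j=\psi^a_jY_j$, where
\[
Y_j:=\sum_{k\ge j}\sum_{i=1}^d
\big(x_{k,i}Z_{k,i}+y_{k,i}\,\tau^{b_i}_kZ_{k,i}\big).
\]
By Lemma \ref{square} it suffices to show $\|VY\|_p\lesssim1$. With
$1/t_i:=1/p-1/r_i$, the Cauchy--Schwarz and H\"older inequalities give
\[
\|VY\|_p\le\sum_{i=1}^d\Big(
\Big\|\sum_k|x_{k,i}|\Big\|_{r_i}\big\|\sup_k|Z_{k,i}|\big\|_{t_i}
+\|y_{k,i}\|_{r_i,2}\,\|\tau^{b_i}_kZ_{k,i}\|_{t_i,2}\Big).
\]
All four norms are $O(1)$. For the first this follows by duality, since
$\int h\sum_k|x_{k,i}|\lesssim\int(Mh)\,Vg_i$ for $h\ge0$. For the second use
\eqref{max}, and for the third use Lemma \ref{square}. The fourth is covered
by the induction hypothesis, because $u_{k+1,l}=\sigma^{2b_l}_kg_{k+1,l}$ and
shifting a sequence does not increase its variation.
\end{proof}

To prove Proposition \ref{para}, we may assume by symmetry that $\varphi_n$ is
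the annular symbol. Let $\psi$ be an even annular symbol equal to $1$ on
$\{1/A\le|\xi|\le A\}$. By Plancherel's theorem the $j$-th integral equals
\[
\int(\varphi_n)^{a_n}_jg_{j,n}\cdot
\psi^{a_n}_j\Big(\prod_{i<n}(\varphi_i)^{a_i}_jg_{j,i}\Big)\,dx.
\]
Apply the Cauchy--Schwarz inequality in $j$ and H\"older's inequality in $x$.
Lemma \ref{square} controls the first factor, and Lemma \ref{product} the
second. \qed

\section{Deducing Theorem \ref{main} from Proposition \ref{tree-prop}}
\label{deduce-sec}

By Section \ref{freq-sec} it remains to prove \eqref{model-est}. Normalize
$\|f_i\|_{p_i}=1$. We use the following covering result, which is proved in
Section \ref{cover-sec}.

\begin{proposition}\label{cover}
There are countable collections $\TT_k$ of tents, $k\in\Z$, empty for large
$k$, such that $\TT_k$ covers every tile with $s_i(I,\eta)>2^{k/p_i}$ for some
$i$, and
\begin{equation}\label{count}
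\sum_k2^k\sum_{T\in\TT_k}|I_T|\lesssim1.
\end{equation}
\end{proposition}

Enumerate each $\TT_k$, and list the collections in order of decreasing $k$.
This well-orders the tents. A tile lying in none of them has all sizes zero,
and contributes nothing. Assign every other tile to the first tent containing
it, and let $\Omega_T(I)$ be the set of $\eta$ for which $(I,\eta)$ is
assigned to $T$. The left side of \eqref{model-est} is at most
$\sum_k\sum_{T\in\TT_k}S_T$, where
\[
S_T:=\sum_j\int\Big|\sum_{\substack{I\subseteq I_T\\|I|=2^{-j}}}
1_{\Omega_T(I)}(\eta)\int_I\prod_{i=1}^n\pi_{j,\eta}f_i\,dx\Big|\,2^{-j}d\eta.
\]
By \eqref{count}, it suffices to show $S_T\lesssim2^k|I_T|$ for $T\in\TT_k$.

Fix such a $T$. All tents of $\TT_{k+1}$ are earlier than $T$. Hence, with
$\lambda_i:=2^{(k+1)/p_i}$,
\begin{equation}\label{small}
s_i(I,\eta)\le\lambda_i\quad\text{if $(I,\eta)$ lies in no tent earlier
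than $T$}.
\end{equation}
Note that $\prod_i\lambda_i=2^{k+1}$. For dyadic $I\subseteq I_T$ let
\[
\delta(I):=\inf\{|\zeta_{T'}-\zeta_T|:
T'\text{ is earlier than }T,\ I\subseteq I_{T'}\},
\]
with $\inf\emptyset=\infty$. If $I\subseteq J$, then $\delta(I)\le\delta(J)$.
Consequently
\[
\tree:=\{I\subseteq I_T:\delta(I)>20/|I|\}
\]
is a tree, possibly empty. We split the inner sum in $S_T$ according to
whether $I\in\tree$.

\medskip\noindent\emph{Intervals in $\tree$.}
If $I\in\tree$ and $|\eta-\zeta_T|\le16/|I|$, then $(I,\eta)$ lies in no
earlier tent. Thus $\Omega_T(I)$ is the whole interval
$\{|\eta-\zeta_T|\le4/|I|\}$, and by \eqref{small} the hypothesis of
Proposition \ref{tree-prop} holds. Substituting $\eta=\zeta_T+2^jt$, we see
that these intervals contribute
\[
\int_{-4}^4\sum_j\Big|\int_{E_j}\prod_{i=1}^n\pi_{j,\zeta_T+2^jt}f_i\,dx\Big|
\,dt\lesssim2^k|I_T|.
\]

\medskip\noindent\emph{Intervals not in $\tree$.}
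Let $T'$ be an earlier tent with $I\subseteq I_{T'}$. The frequency intervals
of $T$ and $T'$ over $I$ are translates of one another by
$\zeta_{T'}-\zeta_T$, and $\Omega_T(I)$ lies in the first but avoids the
second. Hence
\[
|\Omega_T(I)|\le\delta(I).
\]
By \eqref{single} and \eqref{small}, the remaining intervals therefore
contribute at most $C2^k\sum_{I\notin\tree}|I|^2\delta(I)$. Let $J$ run over
the maximal dyadic subintervals of $I_T$ which are not in $\tree$. Then
\[
\sum_{I\notin\tree}|I|^2\delta(I)
\le\sum_J\delta(J)\sum_{I\subseteq J}|I|^2
=2\sum_J\delta(J)|J|^2\le40\sum_J|J|\le40|I_T|.
\]
This proves $S_T\lesssim2^k|I_T|$, and with it Theorem \ref{main}, apart from
Proposition \ref{cover}.

\section{Proof of Proposition \ref{cover}}\label{cover-sec}

We may treat each index $i$ separately. Put $q:=q_i$ if $i<n$, and fix any
$q\in(2,p_n)$ if $i=n$. In both cases $2<q<p_i$. For a function $f$, let
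$s[f](I,\eta)$ be defined as in \eqref{size-def}, with $f$ and $q$ in place of
$f_i$ and $q_i$. We have
\begin{equation}\label{compare}
s_i\lesssim s[f_i],\qquad s[f]\lesssim\|f\|_\infty.
\end{equation}
Only the first bound for $i=n$ needs an argument. The function
$F:=P^n_{j_I,\eta}[\varphi]f_n$ satisfies $F=P^n_{j_I,\eta}[\sigma]F$, and
$|v_n|=1$. So $|F|\lesssim K^3_{1/|I|}*|F|$, and \eqref{weight} and H\"older's
inequality give $\|w_IF\|_\infty\lesssim|I|^{-1/q}\|w_IF\|_q$.

For a tile $(I,\eta)$ put $\omega(I,\eta):=[\eta-2/|I|,\eta+2/|I|]$. The next
lemma is the only place where the restriction $p_i>2$ is essential.

\begin{lemma}\label{bessel}
Let $\nu$ range over a finite set. For each $\nu$ let $(I_\nu,\eta_\nu)$ be a
tile, $B_\nu$ a bounded interval, and
$P_\nu:=P^i_{j_{I_\nu},\eta_\nu}[\phi_\nu]$ with $\phi_\nu$ a bump. If the
rectangles $B_\nu\times\omega(I_\nu,\eta_\nu)$ are pairwise disjoint, then
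\[
\sum_\nu\int_{B_\nu}|P_\nu f|^q\lesssim\|f\|_q^q.
\]
\end{lemma}

\begin{proof}
Regard $f\mapsto(P_\nu f)_\nu$ as a linear map into functions on the disjoint
union of the $B_\nu$. It is bounded on $L^\infty$, so by Marcinkiewicz
interpolation it suffices to prove that it has weak type $(2,2)$. Let
$U_\nu:=\{x\in B_\nu:|P_\nu f(x)|>\lambda\}$ and
$h_\nu:=1_{U_\nu}P_\nu f/|P_\nu f|$. Then
\[
\lambda\sum_\nu|U_\nu|\le\sum_\nu\langle P_\nu f,h_\nu\rangle
\le\|f\|_2\Big\|\sum_\nu P_\nu^*h_\nu\Big\|_2,
\]
and
\[
\Big\|\sum_\nu P_\nu^*h_\nu\Big\|_2^2\le
2\sum_\nu\ \sum_{\nu':\,|I_{\nu'}|\le|I_\nu|}\
\int_{U_{\nu'}}|P_{\nu'}P_\nu^*h_\nu|.
\]
Fix $\nu$. If a term of the inner sum is not zero, then the two symbols have
intersecting supports, and so $\eta_\nu\in\omega(I_{\nu'},\eta_{\nu'})$. The
sets $U_{\nu'}$ that occur in such terms are therefore pairwise disjoint.
Moreover, since $|I_{\nu'}|\le|I_\nu|$, the operator $P_{\nu'}P_\nu^*$ is a
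bounded multiple of $P^i_{j_{I_\nu},\eta_\nu}[\phi]$ for some bump $\phi$. Its
kernel is thus $O(K^2_a)$ with $a=|v_i|/|I_\nu|$, uniformly in $\nu'$. Hence
the inner sum is $\lesssim\|K_a^2*1_{U_\nu}\|_1\lesssim|U_\nu|$. We conclude
that $\lambda^2\sum_\nu|U_\nu|\lesssim\|f\|_2^2$.
\end{proof}

\begin{lemma}\label{vitali}
For $f\in L^q$ and $\lambda>0$, the set of tiles $\{s[f]>\lambda\}$ can be
covered by countably many tents with
$\sum_T|I_T|\lesssim\lambda^{-q}\|f\|_q^q$.
\end{lemma}

\begin{proof}
For $R=1,2,4,\dots$, let $A_R$ be the set of tiles $(I,\eta)$ such that, for
some bump $\phi$,
\begin{equation}\label{large}
\int_{RI}\big|P^i_{j_I,\eta}[\phi]f\big|^q>cR^{1/2}\lambda^q|RI|.
\end{equation}
We have $w_I^q\lesssim\sum_RR^{-q}1_{RI}$ and $\sum_RR^{3/2-q}<\infty$. So, if
$c>0$ is small enough, every tile with $s[f]>\lambda$ lies in some $A_R$.

Fix $R$. The left side of \eqref{large} is $O(\|f\|_q^q)$, so the lengths
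$|I|$ are bounded above on $A_R$. Go through these lengths in decreasing
order. At each length select a maximal family of tiles from $A_R$, subject to
the condition that all the rectangles $RI\times\omega(I,\eta)$ selected so far
are pairwise disjoint. Applying Lemma \ref{bessel} and \eqref{large} to finite
subfamilies, we get
\[
\sum_{(I',\eta')\text{ selected}}R|I'|\lesssim R^{-1/2}\lambda^{-q}\|f\|_q^q.
\]
By maximality, the rectangle of any $(I,\eta)\in A_R$ meets the rectangle of a
selected tile $(I',\eta')$ with $|I'|\ge|I|$. Then $I\subseteq3RI'$ and
$|\eta-\eta'|\le4/|I|$. Thus $(I,\eta)$ lies in one of the $O(R)$ tents with
top $(J,\eta')$, where $J$ is a dyadic interval of length $|I'|$ meeting
$3RI'$. Summing over $R$ proves the lemma.
\end{proof}

Now let $\lambda:=2^{k/p_i}$. By \eqref{compare} and the subadditivity of $s$,
there is a constant $c>0$ such that $s_i(I,\eta)>\lambda$ implies
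\[
s\big[f_i1_{\{|f_i|>c\lambda\}}\big](I,\eta)>c\lambda.
\]
Lemma \ref{vitali} covers these tiles by a collection $\TT_{k,i}$ of tents. As
$f_i$ is bounded, we may take this collection to be empty for large $k$. Since
$q<p_i$,
\[
\sum_k2^k\sum_{T\in\TT_{k,i}}|I_T|
\lesssim\int|f_i|^q\sum_{k:\ c2^{k/p_i}<|f_i|}2^{k(1-q/p_i)}\,dx
\lesssim\int|f_i|^{p_i}=1.
\]
Taking $\TT_k:=\bigcup_i\TT_{k,i}$ completes the proof of Proposition
\ref{cover}, and hence of Theorem \ref{main}. \qed

\end{document}
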